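# A short disproof of Mubayi's supersaturation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in a stronger form, of the theorem of Ma and Yuan that refutes Mubayi's supersaturation conjecture. The forbidden graph consists of three disjoint cliques, an edge $ab$ joining two of them, and many leaves at $a$ and $b$. Two crude estimates replace the exact counting, and the only result quoted is the Erdős–Simonovits stability theorem. An appendix gives short proofs of the other two new theorems in Ma and Yuan's introduction.

## 1. Introduction

Let $h_F(n,q)$ be the least number of copies of $F$ in an $n$-vertex graph with $\mathrm{ex}(n,F)+q$ edges. Let $t_F(n,q)$ be the least number in a graph obtained by adding $q$ edges to an extremal $F$-free graph, and put $c(n,F)=t_F(n,1)$.

The graph $F$ is *stable* if its extremal graph is unique for large $n$, and every $n$-vertex $F$-free graph with $(1-o(1))\mathrm{ex}(n,F)$ edges differs from it in $o(n^2)$ edges. Mubayi [6] conjectured that every stable non-bipartite $F$ satisfies $h_F(n,q)\ge q\,c(n,F)$ for fixed $q$ and large $n$. The main theorem of Ma and Yuan refutes this.

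**Theorem** ([4, Theorem 1.4]). *There are a stable non-bipartite graph $F$ and $\delta>0$ such that $h_F(n,q)\le(1-\delta)\,q\,c(n,F)$ for all large $n$ and all $4\le q\le\delta n$.*

### Previous proofs

* Ma and Yuan [4] obtain examples of every chromatic number at least four. They quote an exact Turán theorem of Simonovits [9], classify the embeddings of $F$, and compute two leading coefficients exactly. Copies using several new edges are bounded separately.
* Li, Liu, Liu and Wang [3] make the ratio $h_F(n,q)/(q\,c(n,F))$ arbitrarily small for $1\le q\le\delta_Fn$, for 3-chromatic graphs and for hypergraphs. They prove an exact Turán theorem for "semi-blowup fans" and estimate the proportion of copies that survive a deletion of edges. They too treat copies with several new edges separately.
* Zhang, Liu, Tang and Hong [10] have the strongest conclusion: for a fixed graph of any chromatic number at least three, the ratio tends to zero over a superlinear range of $q$. This requires a new exact Turán theorem with a long structural proof.

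Chen and Yuan [1] gave non-stable graphs with $h_F(n,1)<c(n,F)$ for infinitely many $n$.

### What is new

**Theorem 1.** *For every $r\ge2$ and $\varepsilon>0$ there is a stable graph $F$ with $\chi(F)=r+1$ such that, for all large $n$,*
$$h_F(n,q)\le\varepsilon\,q\,c(n,F)\qquad\text{whenever }1\le q\le \frac n{3r}.$$

Taking $\varepsilon=1/2$ and $\delta=1/(3r)$ gives the Ma–Yuan theorem for every chromatic number at least three. The case $r=2$ gives the graph case of the counterexample theorem of [3].

Our contribution is the example and its proof; the bound does not improve on [10]. The idea of adding a star while deleting edges at the dominating vertices is due to Ma and Yuan. The new idea is to use pendant leaves to make almost all copies of $F$ pass through one edge. The saving is exponential in the number of leaves, while all other constants are independent of that number. So we need no classification of embeddings, no exact count, and no separate treatment of copies with several new edges.

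Sections 2 and 3 contain the whole proof.

### Conventions

We count labelled copies, that is, edge-preserving injections. This multiplies $h_F$, $t_F$ and $c$ by the same constant. We write $T_r(n)$ for the balanced complete $r$-partite graph and $\vee$ for the join. Asymptotic notation refers to $n\to\infty$ with $F$ fixed. We use the following classical result.

**Stability theorem** (Erdős–Simonovits; see [8]). *If $\chi(F)=r+1\ge3$, then every $n$-vertex $F$-free graph with at least $e(T_r(n))-o(n^2)$ edges differs from $T_r(n)$ in $o(n^2)$ edges.*

## 2. Proof of Theorem 1

In Sections 2 and 3, a *clique* means a $K_{r+1}$. Let $J$ consist of three disjoint cliques and one edge $ab$ joining the first two. Obtain $F$ from $J$ by attaching $m$ new leaves to $a$ and $m$ new leaves to $b$. Then $\chi(F)=r+1$.

Let $H_n=K_2\vee T_r(n-2)$, and call the two vertices of the $K_2$ $x$ and $y$.

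**Lemma 2.** *For large $n$, the unique extremal graph for $F$ is $H_n$.*

This is a special case of the theorem of Simonovits quoted in [4], but we prove it from scratch in Section 3. Since $H_n$ differs from $T_r(n)$ in $O(n)$ edges, Lemma 2 and the stability theorem show that $F$ is stable.

**Adding an edge creates many copies.** Add an edge $uv$ to $H_n$. It lies inside a part. Map $a$ to $x$, $b$ to $y$, and two vertices of the third clique to $u,v$. Complete each clique with one vertex from each part that it does not yet meet. Each of these $3r-1$ vertices has $n/r-O(1)$ choices. The leaves can go to any unused vertices. Hence
$$c(n,F)\ge(1-o(1))\,(n/r)^{3r-1}\,n^{2m}.\tag{1}$$

**Deleting $xy$ leaves few copies.** Obtain $G$ from $H_n$ by deleting $xy$ and adding, inside one part, a star with centre $z$ and $q+1$ edges. Then $e(G)=\mathrm{ex}(n,F)+q$.

The graph $G-\{x,y,z\}$ is $r$-partite. So in any copy of $J$, each of the three cliques contains exactly one of $x,y,z$. The clique containing $z$ has two vertices in one part, so it uses a star edge. Thus the copy contains $x$, $y$, $z$ and another vertex of the star. It follows that $G$ has at most $(3r+3)^4(q+1)n^{3r-1}$ copies of $J$.

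Put $\theta=1-\frac1{2r}$. Every vertex other than $x,y$ has degree at most $n-n/r+q+O(1)\le\theta n$. Since $ab$ is an edge and $xy$ is not, every copy of $J$ sends $a$ or $b$ to such a vertex. It therefore extends to at most $(\theta n)^mn^m$ copies of $F$. Hence
$$h_F(n,q)\le(3r+3)^4(q+1)\,n^{3r-1}\,\theta^m n^{2m}.\tag{2}$$

Since $q+1\le2q$, estimates (1) and (2) give, for large $n$,
$$\frac{h_F(n,q)}{q\,c(n,F)}\le3\,(3r+3)^4\,r^{3r-1}\,\theta^m.$$
Choose $m$ so that the right side is at most $\varepsilon$. ∎

## 3. Proof of Lemma 2

We use the classical minimum-degree method. The corresponding result for disjoint cliques is due to Moon [5] and Simonovits [8].

Every clique of $H_n$ contains $x$ or $y$, so $H_n$ is $F$-free. Let $G$ be an $n$-vertex $F$-free graph with $e(G)\ge e(H_n)$. We show that $G\cong H_n$.

Assume first that $G$ has minimum degree at least $e(H_n)-e(H_{n-1})$. This says that each vertex has at most $d=\lceil(n-2)/r\rceil$ non-neighbours, counting itself. Leaves can then be added greedily, so $G$ is $J$-free.

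**Step 1: $G$ has no three disjoint cliques.** Suppose $Q_1,Q_2,Q_3$ are disjoint cliques. Since $G$ is $J$-free, no edge joins two of them. For large $n$ we have $2(r+1)d<3n$; when $r=2$, use $d<n/2$. So some vertex $w$ has at most two non-neighbours in $Q_1\cup Q_2$.

Then $w$ has neighbours in both $Q_1$ and $Q_2$, so it lies in no $Q_i$. It has at least $r$ neighbours in one of them, say $Q_1$. Replacing a vertex of $Q_1$ by $w$ gives a copy of $J$, a contradiction.

**Step 2: $G$ is nearly $r$-partite.** By Step 1, deleting at most $2(r+1)$ vertices leaves a graph $G'$ with no clique. Any $r-1$ or fewer vertices have at least $n/r-O(1)$ common neighbours in $G'$. So we can greedily choose pairwise adjacent $v_1,\dots,v_r$ in $G'$.

Let $W_i$ be the common neighbourhood in $G'$ of the $v_j$ with $j\ne i$. As $G'$ has no clique, the sets $W_i$ are independent and disjoint. Hence $|W_i|=n/r+O(1)$, and only $O(1)$ vertices lie in no $W_i$. By the degree condition, each vertex of $W_i$ has only $O(1)$ non-neighbours outside $W_i$.

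**Step 3: the remaining vertices.** Let $X$ be the set of vertices with at least $\sqrt n$ neighbours in every $W_i$. Extend $W_1,\dots,W_r$ to a partition $V_1,\dots,V_r$ of $V(G)\setminus X$ in which each vertex of $V_i$ has fewer than $\sqrt n$ neighbours in $W_i$. There are $O(\sqrt n)$ edges inside the sets $V_i$. By the degree condition, each vertex of $V_i$ has $O(\sqrt n)$ non-neighbours outside $W_i$.

If $|X|\le1$, then
$$e(G)\le e(K_1\vee T_r(n-1))+O(\sqrt n)=e(H_n)-n/r+O(\sqrt n),$$
which is too small. So $X$ contains two vertices $x,y$.

Suppose $X$ has a third vertex $z$, or some $V_i$ contains an edge $zz'$. Greedily extend $\{x\}$, $\{y\}$, and $\{z\}$ or $\{z,z'\}$ to three disjoint cliques, using vertices of the sets $W_j$. This is possible because each starting set has at least $\sqrt n$ common neighbours in every $W_j$ it needs, and the vertices added earlier rule out only $O(1)$ of them. This contradicts Step 1.

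So $|X|=2$ and $G-X$ is $r$-partite. Since $e(G)\ge e(H_n)$, we get $G\cong H_n$.

**Removing the degree assumption.** While the current graph, of order $p$, has a vertex of degree less than $e(H_p)-e(H_{p-1})$, delete that vertex. The current graph always has at least $e(H_p)+(n-p)$ edges. So $n-p\le\binom p2$, and the process stops with $p\ge\sqrt n$. By the case already treated, the final graph is $H_p$. Its number of edges then forces $p=n$. ∎

This completes the proof of Theorem 1.

## Appendix. The other two theorems of Ma and Yuan

Nothing here is needed for Theorem 1. We prove Theorems 1.5 and 1.6 of [4], but not the more general statements from which they are deduced there.

**Theorem 3.** *Let $F$ be the Kneser graph $K(t,2)$ with $t\ge5$. There is $\delta>0$ such that $h_F(n,q)=t_F(n,q)$ for large $n$ and $1\le q\le\delta n$.*

**Theorem 4.** *For every integer $s\ge1$ there are a stable non-bipartite graph $F$ and $\varepsilon>0$ such that, for large $n$:*

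1. *$h_F(n,q)=t_F(n,q)$ if $1\le q\le\varepsilon n^{1-1/s}$;*
2. *$h_F(n,q)<t_F(n,q)$ if $n^{1-1/s}/\varepsilon\le q\le\varepsilon n$.*

We follow the framework of [4, 6, 7], and quote one more result, the **graph removal lemma** (see [2]): an $n$-vertex graph with $o(n^{|V(F)|})$ copies of $F$ can be made $F$-free by deleting $o(n^2)$ edges.

### A.1. A structure lemma

Let $r\ge2$ and $k\ge1$. Suppose that $F$ has $f$ vertices and satisfies:

* **(C1)** $F-S$ is not $r$-colourable when $|S|<k$.
* **(C2)** $V(F)$ has a partition $U_1,\dots,U_r$ in which $U_2,\dots,U_r$ are independent and the edges inside $U_1$ form a matching $a_1b_1,\dots,a_kb_k$.

Then $\chi(F)=r+1$. Put $H=K_{k-1}\vee T_r(n-k+1)$, which is $F$-free by (C1). We work with sequences of graphs whose order $n$ tends to infinity.

**Lemma 5.** *Suppose $e(G)\ge e(H)$ and $G$ has $o(n^{f-k})$ copies of $F$. Then $V(G)$ has a partition $X,V_1,\dots,V_r$ with $|X|=k-1$, $|V_i|=n/r+o(n)$, and $o(n)$ edges inside the sets $V_i$.*

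*Proof.* Put $\gamma=1/(4rf)$ and fix any sufficiently small $\beta>0$. It suffices to find such a partition with at most $2k\beta n$ edges inside each $V_i$, since we may then let $\beta\to0$ slowly.

By removal and stability, $G$ differs from $T_r(n)$ in $o(n^2)$ edges. So the set $L$ of vertices of degree less than $(1-1/r-\gamma)n$ has size $o(n)$. Since $e(H)=e(T_r(n))+(k-1)n/r+O(1)$, we have
$$\sigma:=e(G-L)-e(T_r(n-|L|))\ge(k-1)n/r+|L|\gamma n/2-O(1).\tag{3}$$

Take an $r$-partition of $G-L$ with the most crossing edges. Its parts have size $n/r+o(n)$, they contain $o(n^2)$ edges, and only $o(n^2)$ crossing pairs are non-edges. Let $X$ be the set of vertices with at least $\beta n$ neighbours in their own part, and hence, by maximality, in every part. Then $|X|=o(n)$. Let $V_1,\dots,V_r$ be the parts with $X$ removed. Each vertex of $V_i$ has at most $2\gamma n$ non-neighbours in the other sets $V_j$.

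If some $V_i$ spanned $2k\beta n$ edges, it would contain $\Omega(n^k)$ matchings of size $k$, because its degrees are below $\beta n$. By (C2), each extends greedily to $\Omega(n^{f-2k})$ copies of $F$. This is too many, so each $V_i$ spans fewer than $2k\beta n$ edges.

It remains to show that $L=\emptyset$ and $|X|=k-1$. We use an averaging argument; a similar one appears in [10]. Let $p_j(x)\ge\beta$ be the proportion of $V_j$ adjacent to $x\in X$. Put $\mu_j=\sum_{x\in X}(1-p_j(x))$ and $\mu=\sum_j\mu_j$, and relabel so that $\mu_1\ge\mu/r$. Choose $v_j\in V_j$ independently and uniformly for $2\le j\le r$. Call $x\in X$ *good* if it is adjacent to all of $v_2,\dots,v_r$.

Any $k$ distinct vertices $x_1,\dots,x_k\in X$ are all good with probability $o(1)$. Otherwise, along a subsequence, they have $\Omega(n)$ common neighbours in each $V_j$ with $j\ge2$. Map $U_j$ into these common neighbours. Map each $a_i$ to $x_i$, each $b_i$ to a neighbour of $x_i$ in $V_1$, and the rest of $U_1$ into $V_1$. All but $o(n^{f-k})$ of these $\Omega(n^{f-k})$ maps are copies of $F$, a contradiction.

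So in any subset of $X$ of bounded size, the expected number of good vertices is at most $k-1+o(1)$. Each vertex is good with probability at least $\beta^{r-1}$, so $X$ has no subset of size $\lceil k\beta^{1-r}\rceil$. The estimate therefore applies to $X$ itself. By the union bound, the expectation is at least $|X|-\mu+\mu_1$. Thus
$$|X|-\mu\le k-1-\mu/r+o(1).\tag{4}$$

In $G-L$ there are $(r|X|-\mu)n/r+o(n)$ edges meeting $X$. Hence
$$\sigma\le(|X|-\mu)n/r+2kr\beta n+o(n).$$
With (3) and (4), this gives
$$k-1+\tfrac12r\gamma|L|-2kr^2\beta-o(1)\le|X|-\mu\le k-1-\mu/r+o(1).$$
For small $\beta$, this forces $L=\emptyset$ and $\mu<1/2$, and then $|X|=k-1$. ∎

Given this partition, let $K$ be the join of a complete graph on $X$ with the complete $r$-partite graph on $V_1,\dots,V_r$. Let $B=E(G)\setminus E(K)$ be the set of *bad* edges and $M=E(K)\setminus E(G)$ the set of *missing* pairs. Put $D=e(H)-e(K)\ge0$ and $\omega=|M|+D$. If $e(G)=e(H)+q$, then
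$$q+\omega=|B|=o(n).\tag{5}$$
If $\omega=0$, then $G$ contains $H$. Moreover,
$$\text{each bad edge lies in }\Omega(n^{f-k-1})\text{ copies of }F.\tag{6}$$
To see this, map $a_kb_k$ to the bad edge and $a_1,\dots,a_{k-1}$ to $X$. Then embed the rest greedily, using $|M|=o(n)$.

By (5) and (6), $H$ is the unique extremal graph for large $n$, so $F$ is stable.

Now add a star with centre $z$ and $q$ edges inside a part of $H$, and write $X$ for the set of dominating vertices of $H$. By (C1), every copy of $F$ contains $X\cup\{z\}$ and a star edge, so there are $O(qn^{f-k-1})$ copies. Together with (6), this gives $c(n,F)=\Theta(n^{f-k-1})$. It also shows that Lemma 5 applies to graphs attaining $h_F(n,q)$ whenever $q=o(n)$.

### A.2. Proof of Theorem 3

The vertices of $F$ are the pairs in $\{1,\dots,t\}$, adjacent when disjoint. Put $r=t-3$ and $k=3$. For (C2), let $U_1$ consist of the pairs in $\{1,2,3,4\}$, and group the other pairs by their larger element.

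An independent set of $F$ lies in a star or a triangle of $K_t$. Take $r$ independent sets, with $j$ in triangles and $r-j$ in stars. At least $j+3$ points are not star centres, so at least $\binom{j+3}2-3j=3+\binom j2$ pairs are uncovered. This proves (C1).

If exactly three pairs are uncovered, then $j\le1$ and they form a triangle or a $K_4$ minus a triangle. In both cases they are independent in $F$. By the same count, $r-1$ independent sets leave at least $\binom{j+4}2-3j\ge6$ pairs uncovered.

**Claim.** *Suppose $S\subseteq V(F)$ spans an edge. In any colouring of the vertices of $F-S$ with $r$ colours, the maximum number $\nu$ of disjoint monochromatic edges satisfies $|S|+\nu\ge4$.*

The case $|S|\ge3$ follows from the above. Suppose $|S|=2$ and $\nu\le1$. If one vertex meets all monochromatic edges, adding it to $S$ contradicts the case $|S|=3$. Otherwise these edges form a triangle of $F$. This triangle is a whole colour class, since no pair meets three disjoint pairs. The other $r-1$ classes are then independent and leave only five pairs uncovered, a contradiction. This proves the claim.

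If the theorem fails, there is a sequence with $1\le q=o(n)$ and $h_F(n,q)<t_F(n,q)$. Let $G$ attain $h_F(n,q)$. Then $\omega\ge1$. We shall gain at least one edge while creating only $o(n^{f-4})$ copies of $F$. Then deleting a bad edge, and any surplus edges, contradicts minimality by (6).

For a bounded set $Z\supseteq X$, classify copies by the preimage $S$ of $Z$ and by the colouring of $F-S$ that the parts induce. There are $O(1)$ classes. Each has $O(|B|^\nu n^{f-|S|-2\nu})$ members, with $\nu$ as in the claim.

*Case 1: there is a missing pair $uv$.* Add it, and take $Z=X\cup\{u,v\}$. For a new copy, $S$ spans an edge. If $\nu\ge1$, the claim bounds its class by $o(n^{f-4})$. If $\nu=0$, then $|S|=4$. The copy must still use a bad edge, which has an end outside $Z$. So there are $O(|B|n^{f-5})=o(n^{f-4})$ such copies.

*Case 2: $M=\emptyset$ and $D>0$.* Move a vertex $w$ that is on no bad edge from a largest part to a smallest part, joining it to exactly the vertices outside its new part. This gains at least one edge, and every new copy contains $w$. Take $Z=X$. By (C1), $\nu\ge1$. Apply the claim to $S$ together with both ends of one of the $\nu$ edges; this gives $|S|+\nu\ge3$. The preimage of $w$ is on no monochromatic edge, so each class has $O(|B|^\nu n^{f-|S|-2\nu-1})=o(n^{f-4})$ new copies. ∎

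### A.3. Proof of Theorem 4

Copies using exactly one added edge show that $t_F(n,q)\ge q\,c(n,F)$. So the case $s=1$ follows from Theorem 1, with part 1 vacuous for $\varepsilon<1$.

For $s\ge2$ we use Ma and Yuan's graph, with $k=s+1$ and $r=3$. Let $F=P\vee R$, where $P$ is a matching with $k$ edges, and $R$ consists of $k$ disjoint stars $K_{1,s}$ and an edge joining two of their centres. Condition (C2) holds with $U_1=V(P)$.

If $|S|\le k$ and $F-S$ is properly 3-coloured, then $S$ meets all edges of $P$ or all edges of $R$. So $|S|=k$, which proves (C1), and one of the following holds.

* **(i)** $S$ has one end of each edge of $P$. It is independent, and each of its vertices has either exactly one or at least $s+1$ neighbours in each colour class.
* **(ii)** $S$ is the set of centres of $R$. It spans an edge, and each of its vertices has at least $s$ neighbours in each colour class.

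Write $c=c(n,F)$ and let $q\le n/6$. Add to $H$ a $q$-edge star with centre $z$, in a part where one edge creates exactly $c$ copies. Apply (i) and (ii) to the preimage of $X\cup\{z\}$. Every copy uses either one or at least $s$ star edges, so
$$t_F(n,q)\le qc+O(q^sn^{f-k-s}).\tag{7}$$
Now delete the $\binom k2$ edges inside $X\cup\{z\}$ and enlarge the star by as many edges. This excludes (ii), so
$$h_F(n,q)\le qc+O(n^{f-k-1})+O(q^{s+1}n^{f-k-s-1}).\tag{8}$$

*Part 2.* Add any $q\ge\sqrt n$ edges to $H$. Some part receives at least $q/3$ of them. These contain either a star with at least $q/12$ edges, centred at some $z$, or $\Omega(q^2)$ pairs of disjoint edges.

In the first case, map the centres of $R$ to $X\cup\{z\}$, its leaves into that part, and $P$ into the other two parts. This gives $\Omega(q^sn^{f-k-s})$ copies. In the second case, map $a_1b_1,a_2b_2$ to two disjoint new edges and $a_3,\dots,a_k$ into $X$, and extend using (C2). This gives $\Omega(q^2n^{f-k-2})$ copies.

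All these copies use at least two new edges. Since $q\le n$, we obtain
$$t_F(n,q)\ge qc+\Omega(q^sn^{f-k-s}).$$
For small $\varepsilon$, this exceeds the bound (8) throughout $n^{1-1/s}/\varepsilon\le q\le\varepsilon n$.

*Part 1.* If no $\varepsilon$ works, there is a sequence with $1\le q=o(n^{1-1/s})$ and $h_F(n,q)<t_F(n,q)$. Let $G$ attain $h_F(n,q)$. Then $\omega\ge1$.

Fix a bad edge $uv$. Moving at most $D$ vertices other than $u,v$ between parts turns $K$ into a copy $H'$ of $H$, since each balancing move gains an edge. The graph $H'+uv$ has at least $c$ copies of $F$, all containing $X\cup\{u,v\}$.

View $uv$ as a one-edge star centred at either end. Since $s\ge2$, case (ii) is impossible, so these copies use no edge inside $X\cup\{u\}$ or $X\cup\{v\}$. Hence any missing pair they use has an end outside $X\cup\{u,v\}$. So only $O(\omega n^{f-k-2})$ of them contain a moved vertex or use a missing pair. The rest lie in $G$ and have $uv$ as their only bad edge.

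Summing over the bad edges and using (5), we get
$$h_F(n,q)\ge(q+\omega)\bigl(c-O(\omega n^{f-k-2})\bigr)\ge qc+(1-o(1))\,\omega c.$$
But (7) gives $t_F(n,q)\le qc+o(c)$, a contradiction. ∎
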